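\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\FF}{\mathbf{F}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Dehn's problems and bi-reversible automata]{Dehn's problems for groups defined by \\ bi-reversible automata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a bi-reversible automaton whose group is finitely presented and has unsolvable conjugacy problem. We also prove that the isomorphism problem is unsolvable for the groups defined by bi-reversible automata over a fixed alphabet, and we exhibit a bi-reversible automaton whose group is amenable and has coNP-complete word problem. All three results use affine groups over a ring of rational functions with coefficients in a finite field.
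\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal B$ be an invertible Mealy automaton. Its states act on the set of infinite words over its alphabet, and the permutation group $G_{\mathcal B}$ that they generate is called an \textbf{automaton group}. The algorithmic theory of those groups goes back to the survey \cite{GNS00}, and the status of the three problems of Dehn is by now understood. The word problem is solvable in polynomial space, and W\"achter--Wei\ss{} \cite{WW23} have shown that it can be PSPACE-complete. The conjugacy problem and the isomorphism problem are unsolvable, by the work of \v{S}uni\'c--Ventura \cite{SV12}. So is the order problem, see \cite{Gil18} and \cite{BM20}.

Those results say nothing about \textbf{bi-reversible} automata (see \S\ref{sec:automata} for the definition). These are the automata that describe commensurations of free groups by tree automorphisms \cite{MNS00}, and that give rise to lattices in products of two trees \cite{GM05}. Their groups obey constraints that fail for general automaton groups: for instance, they contain a non-abelian free subsemigroup unless they are torsion \cite{FM21}, and their cyclic subgroups are undistorted \cite{Fra25}. It is therefore natural to ask whether the decision problems become tractable for them, a possibility raised for the order problem by Bartholdi--Mitrofanov \cite[\S4]{BM20}. To our knowledge, the conjugacy problem and the isomorphism problem were both open for that class. We show that neither is solvable.

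\begin{thm}[See Theorem~\ref{thm:conj:full}]\label{thm:conj}
There is a bi-reversible automaton $\mathcal B$ such that the group $G_{\mathcal B}$ is finitely presented, linear, and has unsolvable conjugacy problem.
\end{thm}

\begin{thm}[See Theorem~\ref{thm:iso:full}]\label{thm:iso}
There is a bi-reversible automaton $\mathcal B_0$ for which no algorithm decides, given a bi-reversible automaton $\mathcal B$ over the same alphabet, whether $G_{\mathcal B}$ is isomorphic to $G_{\mathcal B_0}$. The same holds if `isomorphic' is replaced by `equal', `abstractly commensurable' or `quasi-isometric'. Moreover, no algorithm decides whether $G_{\mathcal B}$ is finitely presented.
\end{thm}

The groups of \v{S}uni\'c--Ventura have the form $\ZZ^d \rtimes H$, where $H \leq \GL_d(\ZZ)$ is built from a fibre product of free groups and has undecidable orbits in $\ZZ^d$, as in \cite{BMV10}. They act on the $n$-adic integers by the automata of Brunner--Sidki \cite{BS98}. Those automata are far from reversible, and this cannot be repaired by choosing other automata for the same groups (see Remark~\ref{rem:char0}). We keep the group theoretic strategy of \cite{SV12}, but we replace $\ZZ$ by the ring $R = \FF_p[x, x^{-1}, (x+1)^{-1}]$, and we expand its elements in powers of the rational function $t = (x-1)/(x-2)$. The point is that a matrix in $\GL_d(R)$ is invertible both at the zero of $t$ and at its pole. The zero is used to define an invertible automaton, and the pole makes that automaton bi-reversible. For $d=1$, such affine groups have been defined by bi-reversible automata by Caprace--Vast \cite[Theorem~6.1]{CV-chains}, extending work on lamplighter groups \cite{BDR16, SS20, Fra23}; see also \cite{Koc26}. Related linear automata with matrix coefficients appear in \cite{CV-fractal}. The version that we need, with an arbitrary finite set of linear parts, is Proposition~\ref{prop:affine}.

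The groups in Theorems~\ref{thm:conj} and~\ref{thm:iso} are linear, so their word problem is easy. By adding a second track to the alphabet, we obtain examples of a different nature.

\begin{thm}[See Theorem~\ref{thm:word:full}]\label{thm:word}
There is a bi-reversible automaton $\mathcal C$ such that the word problem of $G_{\mathcal C}$ is coNP-complete. The group $G_{\mathcal C}$ is amenable but not virtually solvable.
\end{thm}

In particular, the Tits alternative fails for groups defined by bi-reversible automata. The lower bound in Theorem~\ref{thm:word} rests on Barrington's simulation of Boolean formulas by commutators \cite{Bar89}, which has been used in a similar way for cellular automata by Salo \cite{Sal22}, and for general automaton groups in \cite{WW23}. We do not settle the order problem for bi-reversible automata.

\section{Bi-reversible automata for affine groups}\label{sec:automata}

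A \textbf{Mealy automaton} $\mathcal B = (Q, L, \lambda, \rho)$ has a finite set of \textbf{states} $Q$ and a finite \textbf{alphabet} $L$. When it reads the letter $y$ in the state $q$, it writes the letter $\lambda(q, y)$ and moves to the state $\rho(q, y)$. Thus each state $q$ transforms the infinite words $z \in L^{\NN}$, according to the recursive rule
\begin{equation}\label{eq:recursion}
q(yz) = \lambda(q, y)\, \rho(q, y)(z) \qquad (y \in L).
\end{equation}
We call $\mathcal B$ \textbf{bi-reversible} if the following maps are all bijective:
\begin{enumerate}[label=(B\arabic*)]
\item $\lambda(q, \cdot) \colon L \to L$, for each $q \in Q$;
\item $\rho(\cdot, y) \colon Q \to Q$, for each $y \in L$;
\item $(\lambda, \rho) \colon Q \times L \to L \times Q$.
\end{enumerate}
By (B1), the states act as permutations of $L^{\NN}$. The group that they generate is $G_{\mathcal B}$.

Throughout the paper, we fix a prime $p \geq 5$ and we set
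$$F = \FF_p, \qquad R = F[x, x^{-1}, (x+1)^{-1}], \qquad I = (x-2)R.$$
Let $T \cong \ZZ^2$ be the subgroup of $R^*$ generated by $x$ and $x+1$. Note that $T$ spans $R$ as an additive group. For any $d \geq 1$, we also view $T$ as a group of scalar matrices in $\GL_d(R)$.

Since $p \geq 5$, the evaluations $r \mapsto r(1)$ and $r \mapsto r(2)$ are well defined ring homomorphisms $R \to F$. Let $t = (x-1)/(x-2)$. Then
\begin{equation}\label{eq:x-in-t}
x = \frac{1-2t}{1-t} \qquad \text{and} \qquad x+1 = \frac{2-3t}{1-t}
\end{equation}
are units of $F[[t]]$, so that $R$ is a subring of $F[[t]]$. The \textbf{affine group} $R^d \rtimes \GL_d(R)$ therefore acts faithfully on $F[[t]]^d$, the pair $(b, M)$ acting by $z \mapsto b + Mz$. We identify a series $z \in F[[t]]^d$ with the sequence $([z]_j)_{j \geq 0}$ of its coefficients, which is an infinite word over the alphabet $F^d$.

For each $n \geq 1$, consider the finite-dimensional $F$-vector spaces
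$$V_n = \Big\{ \frac{g}{x^n(x+1)^n} \ \Big|\ g \in F[x], \ \deg(g) \leq 3n \Big\} \qquad \text{and} \qquad W_n = V_n \cap I.$$
We have $F \subset V_n \subset V_{n+1}$ and $V_m V_n \subseteq V_{m+n}$, and the union of the $V_n$ is $R$.

\begin{lem}\label{lem:splittings}
We have $V_n = F \oplus W_n = F \oplus tW_n$.
\end{lem}
\begin{proof}
The space $W_n$ consists of the elements of $V_n$ whose numerator $g$ is divisible by $x-2$. Hence $tW_n$ consists of those whose numerator is divisible by $x-1$. These are the kernels of the evaluations $V_n \to F$ at $2$ and at $1$, and both evaluations restrict to the identity on $F$.
\end{proof}

Let now $\Sigma \subset \GL_d(R)$ be a non-empty finite set, and let $n \geq 1$ be the least integer such that $V_n$ contains the entries of all the matrices in $\Sigma$. We set
$$Q = W_n^d \times \Sigma \qquad \text{and} \qquad L = F^d.$$
Given $(b, M) \in Q$ and $y \in L$, the vector $b + My$ lies in $V_n^d$. By Lemma~\ref{lem:splittings}, there are unique $y' \in F^d$ and $b' \in W_n^d$ such that
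\begin{equation}\label{eq:square}
b + My = y' + tb'.
\end{equation}
We put $\lambda\big((b, M), y\big) = y'$ and $\rho\big((b, M), y\big) = (b', M)$, and we denote the resulting automaton by $\mathcal B(\Sigma)$. It can be computed from $\Sigma$.

\begin{prop}\label{prop:affine}
Let $H = \langle \Sigma \rangle \leq \GL_d(R)$.
\begin{enumerate}[label=(\roman*)]
\item The automaton $\mathcal B(\Sigma)$ is bi-reversible.
\item The state $(b, M)$ acts on $L^{\NN} = F[[t]]^d$ by $z \mapsto b + Mz$.
\item If $H$ contains $T$, then $G_{\mathcal B(\Sigma)} = I^d \rtimes H$. That group is isomorphic to $R^d \rtimes H$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The transitions do not change the matrix $M$, so we may fix it. The pair $(y', b')$ defined by (\ref{eq:square}) then depends $F$-linearly on $(b, y)$. Evaluating (\ref{eq:square}) at $x=1$ gives $y' = b(1) + M(1)y$. As $M(1) \in \GL_d(F)$, this proves (B1).

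For (B2), it suffices to check that $y = 0$ and $b'=0$ force $b=0$. In that case $b = y'$ belongs to $W_n^d \cap F^d$, which is trivial by Lemma~\ref{lem:splittings}.

For (B3), it suffices to check that $y'=0$ and $b'=0$ force $y=0$ and $b=0$. In that case $b + My = 0$. Evaluating at $x=2$ gives $M(2)y = 0$. As $M(2) \in \GL_d(F)$, we get $y=0$, hence $b=0$.

(ii) By (\ref{eq:square}), we have $b + M(y + tz) = y' + t(b' + Mz)$ for all $z \in F[[t]]^d$. Thus the affine maps attached to the states satisfy the recursion (\ref{eq:recursion}), which determines the action letter by letter.

(iii) By (ii), the group $G_{\mathcal B(\Sigma)}$ is the subgroup of $I^d \rtimes H$ generated by $W_n^d \times \Sigma$. It contains $(0, M)$ for all $M \in \Sigma$. Hence it contains $H$, as well as the translations by the vectors of $W_n^d$. Its subgroup of translations is $T$-invariant, so it is an $R$-submodule of $I^d$. Since $W_n$ contains $(x-2)x^{-n}(x+1)^{-n}$, which generates the ideal $I$, that submodule is $I^d$. Finally, the map $(b, M) \mapsto ((x-2)b, M)$ is an isomorphism from $R^d \rtimes H$ onto $I^d \rtimes H$.
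\end{proof}

\section{Finite presentations and fibre products}

In this section, we collect the group theoretic facts needed for Theorems~\ref{thm:conj} and~\ref{thm:iso}. The first one explains why we inverted both $x$ and $x+1$. Its proof is Baumslag's argument from \cite{Bau72}.

\begin{lem}\label{lem:Baumslag}
For each $d \geq 1$, the group $R^d \rtimes T$ is finitely presented.
\end{lem}
\begin{proof}
Let $\Delta$ be the group with generators $s, u, c_1, \dots, c_d$ and relations
$$[s, u] = c_i^p = [c_i, c_j] = [c_i, sc_js^{-1}] = 1, \qquad uc_iu^{-1} = c_i \cdot sc_is^{-1} \qquad (1 \leq i, j \leq d).$$
Sending $s$ to $x$, $u$ to $x+1$, and the $c_i$ to the canonical basis of $R^d$, we obtain an epimorphism $\Delta \to R^d \rtimes T$. Set $c_{i, n} = s^n c_i s^{-n}$, so that $uc_{i, n}u^{-1} = c_{i, n}c_{i, n+1}$.

We claim that $c_{i, m}$ and $c_{j, n}$ commute whenever $|m-n| \leq k$, for every $k \geq 1$. For $k=1$ this follows from the relations. Assume that it holds for $k$. Conjugating the commuting elements $c_{i, 0}$ and $c_{j, k}$ by $u$, we see that $c_{i, 0}c_{i, 1}$ commutes with $c_{j, k}c_{j, k+1}$. By induction, the element $c_{i, 1}$ commutes with $c_{j, k}$ and $c_{j, k+1}$, and $c_{i, 0}$ commutes with $c_{j, k}$. Hence $c_{i, 0}$ commutes with $c_{j, k+1}$. Conjugating by powers of $s$ gives the claim for $k+1$.

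Thus the $c_{i, n}$ generate an abelian group $C_0$ of exponent $p$, with $sC_0s^{-1} = C_0$ and $uC_0u^{-1} \leq C_0$. The normal closure of the $c_i$ is the ascending union $C = \bigcup_{n \geq 0} u^{-n}C_0u^n$, which is again abelian of exponent $p$. As an $F[s^{\pm 1}, u^{\pm 1}]$-module, it is generated by the $c_i$ and annihilated by $u - s - 1$. So it is an $R$-module generated by $d$ elements that map to a basis of $R^d$. Therefore $C \to R^d$ is an isomorphism. So is $\Delta/C \to T$, and the result follows.
\end{proof}

\begin{lem}\label{lem:free}
The group $\SL_2(F[x, x^{-1}])$ contains free groups of every finite rank.
\end{lem}
\begin{proof}
Let
$$A = \left(\begin{matrix} x & 0 \\ 0 & x^{-1} \end{matrix}\right), \qquad C = \left(\begin{matrix} 1 & 1 \\ 1 & 2 \end{matrix}\right), \qquad B = CAC^{-1}.$$
Evaluation at $x=0$ defines an $\SL_2(F)$-equivariant map $\mathbf P^1(F(x)) \to \mathbf P^1(F)$. Let $X$ be the preimage of $\{0, \infty\}$. Then $Y = CX$ is the preimage of $\{1/2, 1\}$, so it is disjoint from $X$. For $n \neq 0$, the matrix $A^n$ acts by $z \mapsto x^{2n}z$, and thus maps the complement of $X$ into $X$. Hence $B^n$ maps the complement of $Y$ into $Y$. By the ping-pong lemma, the group $\langle A, B \rangle$ is free of rank~$2$. It contains free groups of every finite rank.
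\end{proof}

Let $\Phi \leq \SL_2(F[x, x^{-1}])$ be a free group with basis $a_1, \dots, a_m$. We identify $R^4$ with the module $\Mat_2(R)$ of $2 \times 2$ matrices, whose identity matrix is denoted by $\mathbf 1$. Consider the representation
$$\Theta \colon \Phi \times \Phi \to \GL_4(R), \qquad \Theta(u, v)(X) = uXv^{-1}.$$
Let $\mathcal P = \langle a_1, \dots, a_m \mid r_1, \dots, r_l \rangle$ be a finite presentation, and $N$ be the normal closure of $r_1, \dots, r_l$ in $\Phi$. Following Mihailova \cite{Mih58}, we associate with $\mathcal P$ the \textbf{fibre product}
$$P = \{(u, v) \in \Phi \times \Phi \mid uv^{-1} \in N\}.$$
It is generated by the $m+l$ elements $(a_i, a_i)$ and $(r_j, 1)$, since the group that they generate contains the diagonal and $N \times \{1\}$.

\begin{lem}\label{lem:orbit}
With the above notation, we have the following.
\begin{enumerate}[label=(\roman*)]
\item The homomorphism $T \times \Phi \times \Phi \to \GL_4(R) : (\tau, u, v) \mapsto \tau\Theta(u, v)$ is injective.
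\item An element $w \in \Phi$, viewed as a vector of $\Mat_2(R)$, lies in the orbit of $\mathbf 1$ under $T\Theta(P)$ if and only if $w \in N$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $w = \tau uv^{-1}$, with $u, v, w \in \Phi$ and $\tau \in T$. Taking determinants gives $\tau^2 = 1$, so $\tau = 1$ because $T$ is torsion-free. Since $\{uv^{-1} \mid (u, v) \in P\} = N$, this proves (ii).

If $\tau \Theta(u, v)$ is the identity, the same observation with $w = \mathbf 1$ gives $\tau = 1$ and $u=v$. Then $u$ is central in $\Mat_2(R)$, so that $u = \pm \mathbf 1$. As $\Phi$ is torsion-free, we get $u = \mathbf 1$. This proves (i).
\end{proof}

\section{The conjugacy problem}

By the Novikov--Boone theorem (see \cite[Chapter~IV, \S7]{LS77}), we may choose the presentation $\mathcal P$ in such a way that no algorithm decides whether a given element of $\Phi$ belongs to $N$. The fibre product $P$ is then not finitely presented. As in \cite{SV12}, we remedy this by adding two dimensions. By Lemma~\ref{lem:free}, there exist a free group $E \leq \SL_2(R)$ of rank $m+l$ and an epimorphism $\pi \colon E \to P$. We identify $R^6$ with $\Mat_2(R) \oplus R^2$, and define
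$$\Psi \colon E \to \GL_6(R), \qquad \Psi(e)(X, v) = \big(\Theta(\pi(e))(X),\, ev\big).$$
Let $\Sigma \subset \GL_6(R)$ consist of the scalar matrices $x$ and $x+1$, together with the images under $\Psi$ of a basis of $E$. The following implies Theorem~\ref{thm:conj}.

\begin{thm}\label{thm:conj:full}
The automaton $\mathcal B = \mathcal B(\Sigma)$ is bi-reversible, over an alphabet of $p^6$ letters. The group $G_{\mathcal B}$ is finitely presented, it embeds in $\GL_7(\FF_p(x))$, and its conjugacy problem is unsolvable. In fact, it has a single conjugacy class for which membership is undecidable.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:affine}, the automaton is bi-reversible and $G_{\mathcal B}$ is isomorphic to $G = R^6 \rtimes H$, where $H = T\Psi(E)$. In particular, it embeds in $\GL_7(R)$.

If $\tau\Psi(e)$ is the identity, with $\tau \in T$ and $e \in E$, then $\tau e = \mathbf 1$ on the summand $R^2$. Taking determinants, we get $\tau = 1$, hence $e = \mathbf 1$. Thus $H \cong T \times E$, and
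$$G \cong (R^6 \rtimes T) \rtimes E.$$
By Lemma~\ref{lem:Baumslag}, this is an extension of two finitely presented groups, so $G$ is finitely presented.

For $w \in \Phi$, let $\gamma_w \in G$ be the translation by the vector $(w, 0) \in \Mat_2(R) \oplus R^2$. Fix a finite generating set of $G$ containing the scalar matrix $x$ and the translations by the six basis vectors. From a word in $a_1, \dots, a_m$ representing $w$, one computes the entries of $w$, which are Laurent polynomials in $x$. This expresses $\gamma_w$ as an explicit product of conjugates of those six translations by powers of $x$. So a word representing $\gamma_w$ can be computed from $w$.

In an affine group, conjugation by $(b, M)$ takes the translation by $v$ to the translation by $Mv$. Hence $\gamma_w$ is conjugate to $\gamma_{\mathbf 1}$ in $G$ if and only if $(w, 0)$ lies in the $H$-orbit of $(\mathbf 1, 0)$. Since $\pi$ is onto, this means that $w$ lies in the orbit of $\mathbf 1$ under $T\Theta(P)$. By Lemma~\ref{lem:orbit}(ii), this happens if and only if $w \in N$, which is undecidable.
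\end{proof}

\begin{remark}\label{rem:char0}
The analogous group $\ZZ^6 \rtimes E$, with $E$ a free subgroup of $\SL_2(\ZZ)$, is an automaton group by \cite{SV12}. It contains $\ZZ^2 \rtimes \langle e \rangle$ for any non-trivial $e \in E$. The latter is a lattice in the three-dimensional geometry $\mathrm{Nil}$ or $\mathrm{Sol}$, so it has a distorted infinite cyclic subgroup. By Francoeur's theorem \cite{Fra25} quoted in the introduction, the group $\ZZ^6 \rtimes E$ does not even embed in a group defined by a bi-reversible automaton.
\end{remark}

\section{The isomorphism problem}

We shall use two classical results. The first is the Adian--Rabin construction, applied to a fixed finitely presented group with unsolvable word problem (see \cite[\S3]{Mil92}, or the proof of Theorem~4.1 in \cite[Chapter~IV]{LS77}).

\begin{thm}[Adian, Rabin]\label{thm:AR}
There exist $m \geq 2$ and a computable sequence $(\mathcal P_k)_{k \geq 1}$ of finite presentations on the generators $a_1, \dots, a_m$, each of which defines a trivial or an infinite group, such that the set of those $k$ for which the group is trivial is not recursive.
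\end{thm}

The second is due to Grunewald \cite{Gru78}.

\begin{thm}[Grunewald]\label{thm:Grunewald}
Let $\Phi$ be a free group of finite rank and $N$ be a non-trivial normal subgroup of infinite index. Then the group $\{(u, v) \in \Phi \times \Phi \mid uv^{-1} \in N\}$ is not finitely presented.
\end{thm}

Let $N_k \leq \Phi$ and $P_k \leq \Phi \times \Phi$ be the normal subgroup and the fibre product associated with $\mathcal P_k$. After adding a new letter to every $\mathcal P_k$, both as a generator and as a relator, we may assume that each $N_k$ is non-trivial. We also set $\mathcal P_0 = \langle a_1, \dots, a_m \mid a_1, \dots, a_m \rangle$, so that $P_0 = \Phi \times \Phi$. The use of such a sequence of fibre products for the isomorphism problem goes back to Miller \cite{Mil71}.

For $k \geq 0$, let $\Sigma_k \subset \GL_4(R)$ consist of the scalar matrices $x$ and $x+1$, the matrices $\Theta(a_i, a_i)$, and the matrices $\Theta(r, 1)$, where $r$ runs over the relators of $\mathcal P_k$. Then $\mathcal B_k = \mathcal B(\Sigma_k)$ is a computable sequence of bi-reversible automata over the alphabet $F^4$. Theorem~\ref{thm:iso} is a consequence of Theorem~\ref{thm:AR} and the following.

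\begin{thm}\label{thm:iso:full}
For each $k \geq 1$, the conditions below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal P_k$ defines the trivial group.
\item $G_{\mathcal B_k} = G_{\mathcal B_0}$.
\item $G_{\mathcal B_k}$ is isomorphic to $G_{\mathcal B_0}$.
\item $G_{\mathcal B_k}$ is abstractly commensurable with $G_{\mathcal B_0}$.
\item $G_{\mathcal B_k}$ is quasi-isometric to $G_{\mathcal B_0}$.
\item $G_{\mathcal B_k}$ is finitely presented.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:affine}(iii) and Lemma~\ref{lem:orbit}(i), we have
\begin{equation}\label{eq:G_k}
G_{\mathcal B_k} = I^4 \rtimes T\Theta(P_k) \cong (R^4 \rtimes T) \rtimes P_k
\end{equation}
for all $k \geq 0$. If (i) holds, then $P_k = P_0$, whence (ii). The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) are clear.

The group $G_{\mathcal B_0}$ is finitely presented, by (\ref{eq:G_k}) and Lemma~\ref{lem:Baumslag}. Finite presentability is a quasi-isometry invariant of finitely generated groups (see \cite[Proposition~I.8.24]{BH99}), so (v) implies (vi).

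Assume finally that (vi) holds. By (\ref{eq:G_k}), the group $P_k$ is the quotient of $G_{\mathcal B_k}$ by a finitely generated normal subgroup. Hence it is finitely presented. By Theorem~\ref{thm:Grunewald}, the group $\Phi/N_k$ is finite. It is thus trivial, by the choice of the sequence $(\mathcal P_k)$.
\end{proof}

\section{The word problem}

We now take $d=1$ and $\Sigma = \{x\}$. Since $x \in V_1$, the automaton $\mathcal B(\{x\})$ has the form $(Q_0, F, \lambda_0, \rho_0)$ with $Q_0 = W_1 \times \{x\}$. Its group $G_0$ is contained in $R \rtimes \langle x \rangle$, so it is metabelian. We denote by $s$ the state $(0, x)$, which acts on $F[[t]]$ by multiplication by $x$.

Let $\Omega = \{1, \dots, 5\}$, and let $Q_1$ be the set of all maps $f \colon F \to \Sym(\Omega)$. We define an automaton $\mathcal C$ with set of states $Q_0 \sqcup Q_1$ and alphabet $F \times \Omega$ by
\begin{align*}
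\lambda\big(q, (y, i)\big) &= \big(\lambda_0(q, y), i\big), & \rho\big(q, (y, i)\big) &= \rho_0(q, y) & &(q \in Q_0),\\
\lambda\big(f, (y, i)\big) &= \big(y, f(y)(i)\big), & \rho\big(f, (y, i)\big) &= f & &(f \in Q_1).
\end{align*}
The transitions preserve $Q_0$ and $Q_1$. The conditions (B1)--(B3) hold on $Q_0$ by Proposition~\ref{prop:affine}(i), and they are obvious on $Q_1$. So $\mathcal C$ is bi-reversible.

The group $G_{\mathcal C}$ acts on $F[[t]] \times \Omega^{\NN}$. The states in $Q_0$ generate a copy of $G_0$ acting on the first factor. For $g \in G_0$ and $f \in Q_1$, we have
\begin{equation}\label{eq:lamp}
g^{-1}fg \colon \big(z, (i_j)_{j \geq 0}\big) \mapsto \Big(z, \big(f([gz]_j)(i_j)\big)_{j \geq 0}\Big).
\end{equation}
We therefore need some information on the coefficients $[gz]_j$.

\begin{lem}\label{lem:coefficients}
Let $n \geq 1$ be an integer.
\begin{enumerate}[label=(\roman*)]
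\item The map $F[[t]] \to F^n : z \mapsto \big([x^k z]_{n-1}\big)_{0 \leq k < n}$ is onto.
\item For all $z \in F[[t]]$ and $j \geq 0$, there exist $j' \leq 2p^2n$ and a polynomial $z' \in F[t]$ of degree at most $j'$, such that $[b + uz']_{j'} = [b + uz]_j$ for all $b, u \in V_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map is $F$-linear. If it is not onto, there is a non-zero polynomial $g \in F[x]$ of degree less than $n$ such that $[gz]_{n-1} = 0$ for all $z$. Then $t^n$ divides $g$ in $F[[t]]$. This means that $g$ has a zero of order at least $n$ at $x=1$, which is absurd.

(ii) Let $D = (1-t)(1-2t)(2-3t)$. By (\ref{eq:x-in-t}), every $r \in V_n$ has the form $h/D^n$, where $h \in F[t]$ has degree at most $3n$. The roots $1$, $1/2$ and $2/3$ of $D$ are distinct elements of $F^*$, so $D$ divides $1 - t^{p-1}$. Let $p^e$ be the least power of $p$ with $p^e \geq n$, and set $\omega = (p-1)p^e \leq p^2 n$. Then $D^n$ divides $(1-t^{p-1})^{p^e} = 1 - t^\omega$. Hence $(1-t^\omega)r$ is a polynomial of degree at most $\omega$, that is,
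\begin{equation}\label{eq:periodic}
[r]_{k + \omega} = [r]_k \qquad \text{for all } r \in V_n \text{ and } k \geq 1.
\end{equation}

If $j \leq 2\omega$, we take $j'=j$ and truncate $z$. Otherwise, let $j'$ be the integer congruent to $j$ modulo $\omega$ with $\omega < j' \leq 2\omega$. Define $z'$ by
$$[z']_{j'} = [z]_j, \qquad [z']_{j'-k} = \sum_{\substack{1 \leq l \leq j \\ l \equiv k \bmod \omega}} [z]_{j-l} \quad (1 \leq k \leq \omega),$$
all other coefficients being zero. It follows from (\ref{eq:periodic}) that $[b]_{j'} = [b]_j$ and $[uz']_{j'} = [uz]_j$ for all $b, u \in V_n$.
\end{proof}

We also need Barrington's theorem \cite{Bar89}. It turns a Boolean circuit of fan-in two and depth $\delta$ into a product of at most $4^\delta$ permutations of five points. A formula in conjunctive normal form is computed by such a circuit of logarithmic depth, which gives the following statement.

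\begin{thm}[Barrington]\label{thm:Barrington}
Given a Boolean formula $\varphi(\xi_0, \dots, \xi_{n-1})$ in conjunctive normal form, one can compute in polynomial time indices $k_1, \dots, k_r \in \{0, \dots, n-1\}$ and maps $\sigma_1, \dots, \sigma_r \colon \{0, 1\} \to \Sym(5)$ such that, for each $\xi \in \{0, 1\}^n$, the product $\sigma_1(\xi_{k_1}) \cdots \sigma_r(\xi_{k_r})$ is non-trivial if and only if $\xi$ satisfies $\varphi$.
\end{thm}

\begin{thm}\label{thm:word:full}
The group $G_{\mathcal C}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its word problem is coNP-complete.
\item It has a locally finite normal subgroup with metabelian quotient. In particular it is amenable.
\item It contains arbitrarily large direct powers of $\Alt(5)$. In particular it is not virtually solvable.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We first reduce the unsatisfiability problem, which is coNP-complete, to the word problem. Let $\varphi$, $k_l$ and $\sigma_l$ be as in Theorem~\ref{thm:Barrington}. Define $f_l \in Q_1$ by $f_l(0) = \sigma_l(0)$ and $f_l(y) = \sigma_l(1)$ for $y \neq 0$. The word
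$$w_\varphi = (s^{-k_1} f_1 s^{k_1}) \cdots (s^{-k_r} f_r s^{k_r})$$
is computable in polynomial time. By (\ref{eq:lamp}), it acts trivially if and only if
$$f_1([x^{k_1}z]_j) \cdots f_r([x^{k_r}z]_j) = 1$$
for all $z$ and $j$. By Lemma~\ref{lem:coefficients}(i), the tuple $([x^kz]_j)_{0 \leq k < n}$ takes every value in $F^n$. So $w_\varphi = 1$ if and only if $\varphi$ is unsatisfiable.

We next show that the set of non-trivial words is in NP. A word $w$ of length $m$ in the states and their inverses can be rewritten in polynomial time as
$$w = g_0 \cdot (g_1^{-1}f_1g_1) \cdots (g_r^{-1}f_rg_r),$$
where $r \leq m$, each $f_l$ belongs to $Q_1$, and each $g_l \in G_0$ is a word of length at most $m$ in $Q_0^{\pm 1}$. Since $V_1$ contains $x$, $x^{-1}$ and $W_1$, we have $g_l = (b_l, u_l)$ with $b_l, u_l \in V_{m+1}$, and those rational functions are computable in polynomial time. By (\ref{eq:lamp}), we have $w \neq 1$ if and only if $g_0 \neq 1$, or
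$$f_1([b_1 + u_1z]_j) \cdots f_r([b_r + u_rz]_j) \neq 1$$
for some $z$ and $j$. By Lemma~\ref{lem:coefficients}(ii), we may require that $j \leq 2p^2(m+1)$ and that $z$ be a polynomial of degree at most $j$. Such a pair $(z, j)$ is a certificate of linear size, which can be checked in polynomial time.

(ii) The action on $F[[t]]$ defines an epimorphism $G_{\mathcal C} \to G_0$. Its kernel is generated by the elements (\ref{eq:lamp}), so it embeds in the group of all maps $F[[t]] \times \NN \to \Sym(5)$. A cartesian power of a finite group is locally finite, whence the assertion.

(iii) Fix $n \geq 1$, and consider the elements $s^{-k}fs^k$, where $0 \leq k < n$ and $f$ takes its values in $\Alt(5)$. By (\ref{eq:lamp}) and Lemma~\ref{lem:coefficients}(i), the group that they generate is isomorphic to the group $J$ of maps $F^n \to \Alt(5)$ generated by the maps that depend on a single coordinate. For $Y \subseteq F^n$, let $A_Y$ be the group of maps that are constant on $Y$ and trivial outside $Y$. Since $\Alt(5)$ is perfect, we have $[A_Y, A_{Y'}] = A_{Y \cap Y'}$. The group $J$ contains $A_Y$ whenever $Y$ is defined by prescribing one coordinate, hence whenever $Y$ is a point. Therefore $J \cong \Alt(5)^{p^n}$. A solvable normal subgroup of $G_{\mathcal C}$ meets each of those subgroups trivially, so its index is infinite.
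\end{proof}

\end{document}
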